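\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\g}{\gamma}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Steepest descent curves under a lower curvature bound]
{Steepest descent curves of convex functions\\ in spaces of curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complete Riemannian manifold, or an Alexandrov space, of dimension $n$ and curvature at least $-k^2$. It is proved that a self-contracted curve of $X$ with endpoints at distance $D$ has length at most $C^n e^{(n-1)kD}D$, where $C$ is an absolute constant. This applies to the steepest descent curves of all quasi-convex functions on a manifold. Examples in constant curvature show that the order $n(1+kD)$ of the exponent is optimal. In the Lobachevskij space the maximal length is determined, up to a factor exponential in $n$, to be $\sinh D$. The method also gives an exponential bound in $\ell_p^n$ for $1<p<\infty$, while no such bound holds in $\ell_\infty^n$.
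\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete Riemannian manifold of dimension $n\ge2$ or, more generally, an $n$-dimensional Alexandrov space. A curve $\g:[a,b]\to X$, not necessarily continuous, is called \emph{self-contracted} (\cite{DLS}) if, writing $\g_s$ for $\g(s)$,
$$d(\g_t,\g_u)\le d(\g_s,\g_u)\qquad\text{whenever } s\le t\le u .$$
Its length $\ell(\g)$ is the supremum of the lengths of the inscribed polygons. On a manifold, an absolutely continuous self-contracted curve will be called a \emph{$\cG$-curve}. In a convex region of constant curvature, this means that the future of the curve always lies on the forward side of its normal hyperplane. So, up to orientation, these are the curves studied in \cite{MP,GS}. They include the steepest descent curves of quasi-convex functions.

Manselli and Pucci \cite{MP} proved that a plane $\cG$-curve is not longer than the perimeter of its convex hull. In $\bR^n$ they bounded the ratio of length to diameter by $n^{O(n)}$ (see also \cite{DDDL,LMV,GBR}). Giannotti and Spiro \cite{GS} carried the planar inequality over to surfaces of constant curvature. In higher dimension and variable curvature much less is known. Bounded self-contracted curves of a Riemannian manifold have finite length by a compactness argument (\cite{DDDR}). On Hadamard manifolds, Ohta \cite{Oh} gave an explicit bound, which involves a factor $e^{O(n^2)}$ and the volume of a neighbourhood of the curve. Lebedeva, Ohta and Zolotov \cite{LOZ}, building on \cite{Zo}, proved finiteness of the length in Alexandrov spaces. Their theorem is qualitative, and its proof iterates Ramsey's theorem.

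Here we determine the order of growth of the length in terms of the dimension and of a lower curvature bound. Our main result is the following.

\begin{theo}\label{first}
There is an absolute constant $C$ with the following property. Let $X$ be a complete $n$-dimensional Riemannian manifold of sectional curvature $\ge-k^2$, or an $n$-dimensional Alexandrov space of curvature $\ge -k^2$, where $k\ge0$. If $\g:[a,b]\to X$ is self-contracted and $D=d(\g_a,\g_b)$, then
$$\ell(\g)\le C^n\,e^{(n-1)kD}\,D .$$
In particular, $\ell(\g)\le C^nD$ in every space of non-negative curvature.
\end{theo}

No assumption is made on the injectivity radius, on the volume or on the curvature from above, and the curve may be arbitrarily large.

The special case $X=\bR^n$ is not claimed as new. To our knowledge, exponential upper and lower bounds in $\bR^n$ were announced by Bubeck, from unpublished work with Angel, Merch\'an Rodr\'iguez and Nazarov. The relevant estimate for the Gaussian measure of self-dual cones, announced by Nazarov, is proved in \cite[Prop.~6.1]{HPS}. We do not use these results.

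Secondly, we show that the exponent in Theorem \ref{first} has the right order for all values of the parameters, already for $\cG$-curves in constant curvature.

\begin{theo}\label{second}
There is an absolute constant $c>0$ such that, for all $n\ge2$, $k\ge0$ and $D>0$, some complete $n$-manifold of constant curvature $-k^2$ contains a piecewise smooth $\cG$-curve with endpoints at distance at most $D$ and length at least $c\,e^{cn(1+kD)}D$.
\end{theo}

When $kD$ is large, the examples have a large fundamental group. In the Lobachevskij space $\bH^n$ of curvature $-1$, the dimension and the distance do not interact.

\begin{theo}\label{third}
The supremum of the lengths of the self-contracted curves of $\bH^n$ with endpoints at distance $D$ lies between $\frac14\,3^{n/4}\sinh D$ and $C^n\sinh D$, for an absolute constant $C$. The same holds for $\cG$-curves.
\end{theo}

Bounded self-contracted curves also have finite length in every finite-dimensional normed space (\cite{ST}). Our last result shows that there the exponential bound depends on the norm.

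\begin{theo}\label{fourth}
For $1<p<\infty$ there is a constant $C_p$ such that a self-contracted curve with endpoints at distance $D$, in an $n$-dimensional subspace of $L_p$, has length at most $C_p^nD$. In $\ell^n_\infty$ there are (discontinuous) self-contracted curves with $D>0$ and length at least $(c\log n)^nD$, where $c>0$ is absolute.
\end{theo}

The explicit estimates quoted above rest on the monotonicity of a mean width. We argue differently. The distance to a later point is monotone along the curve, so on a very long curve it is almost constant on most small arcs. This yields a point from which the curve is seen, at a sequence of separated scales, to branch in many directions. By Toponogov's theorem, directions belonging to different scales make angles that are almost right or obtuse. A Bessel inequality then shows that the entropies of all scales \emph{add up} to at most a multiple of $n$. The comparison of angles at separated scales is reminiscent of Gromov's estimate of Betti numbers \cite{Gr}.

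The constant $C$ given by the proof is very large. Its best value remains open, as does the best coefficient of $kD$ in the exponent. We do not treat the question of \cite{GS} on extremal curves in $\bH^2$.

The paper is organized as follows. In \S2 we collect elementary facts and prove the Bessel inequality. In \S3 we describe long self-contracted sequences in an arbitrary metric space and prove Theorem \ref{first}. Theorems \ref{second} and \ref{third} are proved in \S4, and Theorem \ref{fourth} in \S5.

\section{Preliminaries}

\subsection{Self-contracted sequences}
The vertices of a polygon inscribed in a self-contracted curve form a \emph{self-contracted sequence} $x_0,\dots,x_N$, that is,
$$d(x_j,x_l)\le d(x_i,x_l)\qquad\text{for } i\le j\le l .$$
It is therefore enough to bound the lengths of such sequences. We may assume that consecutive points are distinct, and then all the points are distinct.

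For an interval of indices $I=[a,b]$, we define its \emph{length} and its \emph{size} by
$$\ell(I)=\sum_{i=a}^{b-1}d(x_i,x_{i+1}),\qquad |I|=d(x_a,x_b).$$
The \emph{points of $I$} are the $x_i$ with $i\in I$. They all lie within distance $|I|$ of $x_b$, so
\begin{equation}\label{diam}
d(x_i,x_j)\le 2|I|\qquad\text{for } i,j\in I .
\end{equation}
If $y=x_l$ with $l\ge b$, we put
$$\Delta_y(I)=d(x_a,y)-d(x_b,y).$$
Then $0\le\Delta_y(I)\le|I|$, and $\Delta_y$ is additive under the subdivision of intervals. Hence it is also monotone under inclusion.

\begin{lem}\label{cut}
Given $I=[a,b]$ and $r>0$, there are indices $b=b_0>b_1>\dots>b_q\ge a$ such that the intervals $P_i=[b_{i+1}+1,b_i]$ for $i<q$, and $P_q=[a,b_q]$, satisfy:
\begin{itemize}
\item[i)] $|P_i|\le r$ for all $i$;
\item[ii)] $d(x_p,x_{b_j})>r/2$ whenever $j<i$ and $p\le b_i$;
\item[iii)] $\ell(I)\le\ell(P_0)+\sum_{i=1}^q\big(\ell(P_i)+2|I|\big)$.
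\end{itemize}
\end{lem}

\begin{proof}
Let $b_{i+1}$ be the largest index in $[a,b_i)$ with $d(x_{b_{i+1}},x_{b_i})>r$, and stop when there is none. This gives (i). For $j<i$ and $p\le b_i$, applying \eqref{diam} to $[b_i,b_j]$,
$$r<d(x_{b_i},x_{b_{i-1}})\le2d(x_{b_i},x_{b_j})\le 2d(x_p,x_{b_j}).$$
Finally, each of the $q$ steps contained in no $P_i$ has length at most $2|I|$.
\end{proof}

\subsection{Spaces of curvature bounded below}
Fix $o\in\bH^n$ and identify $T_o\bH^n$ with $\bR^n$. The curvature hypothesis will be used only through the following form of Toponogov's theorem.

\begin{prop}\label{topo}
Let $X$ be as in Theorem \ref{first}, with curvature $\ge-1$. Let $x\in X$ and let $Y\subset X$ be finite. Then there is a map $v:Y\to\bR^n$ such that, for all $y,y'\in Y$,
$$|v(y)|=d(x,y),\qquad d\big(\exp_ov(y),\exp_ov(y')\big)\ge d(y,y').$$
\end{prop}

\begin{proof}
Suppose that the tangent cone at $x$ is isometric to $\bR^n$, as is always the case on a manifold. Let $v(y)$ be the initial velocity of a minimizing geodesic from $x$ to $y$, parameterized on $[0,1]$. The inequality is then the hinge comparison theorem. In an Alexandrov space such points $x$ are dense (\cite[Ch.~10]{BBI}; see also \cite[Prop.~14]{LOZ}). The general case follows by approximating $x$ and extracting a convergent subsequence of the maps $v$.
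\end{proof}

\begin{lem}\label{trig}
Let $v,v'\in\bR^n$ have norms $r,r'\in(0,1]$, and let $0\le s\le d(\exp_ov,\exp_ov')$. Then $|v-v'|\ge s/2$. If moreover $s\le r$, then
$$\ip{v}{v'}\le r'^2+r(r-s).$$
\end{lem}

\begin{proof}
On the unit ball, $\exp_o$ is Lipschitz with constant $\sinh 1<2$. This proves the first inequality. Let $\theta$ be the angle between $v$ and $v'$. By the law of cosines and the convexity of $\cosh$,
$$\sinh r\sinh r'\cos\theta\le\cosh r\cosh r'-\cosh s\le\cosh r\,(\cosh r'-1)+(r-s)\sinh r .$$
Hence, if $s\le r$,
$$\cos\theta\le\coth r\,\tanh\frac{r'}2+\frac{r-s}{\sinh r'}\le\frac{r'}2\coth r+\frac{r-s}{r'} .$$
Now multiply by $rr'$ and use $r\coth r\le2$.
\end{proof}

\subsection{An auxiliary lemma}
Let $G$ be a standard Gaussian vector in $\bR^n$. Sudakov's minoration (\cite[Thm.~3.18]{LT}) states that there is an absolute constant $\kappa>0$ such that
\begin{equation}\label{sud}
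\mathbb E\max_{v\in T}\ip{G}{v}\ge\kappa\,\varepsilon\sqrt{\log\#T}
\end{equation}
for every finite set $T\subset\bR^n$ that is \emph{$\varepsilon$-separated}, i.e.\ whose points are at mutual distances at least $\varepsilon$. Notice that in the next lemma the scalar products are bounded only from above.

\begin{lem}\label{bessel}
Let $T_1,\dots,T_m\subset\bR^n$ be finite $\varepsilon$-separated sets, each containing $0$. Assume that $\ip{v}{v'}\le A\,2^{-|i-j|}$ for all $i,j$ and all $v\in T_i$, $v'\in T_j$. Then
$$\sum_{i=1}^m\log\#T_i\le\frac{3A}{\kappa^2\varepsilon^2}\,n .$$
\end{lem}

\begin{proof}
Let $M_i=\max_{v\in T_i}\ip{G}{v}$ be attained at $v_i$, and put $V=\sum_iM_iv_i$. Since $0\in T_i$, we have $M_i\ge0$. Therefore
$$|V|^2\le A\sum_{i,j}2^{-|i-j|}M_iM_j\le3A\sum_iM_i^2 .$$
On the other hand, $\sum_iM_i^2=\ip{G}{V}\le|G||V|$. It follows that $\sum_iM_i^2\le3A|G|^2$, so that $\sum_i(\mathbb EM_i)^2\le3An$. We conclude by \eqref{sud}.
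\end{proof}

\section{The length of self-contracted curves}

\subsection{Long sequences in metric spaces}
The main step in the proof of Theorem \ref{first} requires no assumption on the space.

\begin{prop}\label{structure}
Let $x_0,\dots,x_N$ be a self-contracted sequence in a metric space, with $D=d(x_0,x_N)>0$ and length $LD$, where $L\ge4$. Then there are a point $x$, non-empty finite sets $Y_1,\dots,Y_m$ not containing $x$, and positive numbers $\rho_1,\dots,\rho_m$ with $\rho_1\le D$ and $\rho_{i+1}\le\rho_i/2$, such that:
\begin{itemize}
\item[a)] the set $Y_i\cup\{x\}$ is $\frac{\rho_i}8$-separated, and $d(x,y)\le2\rho_i$ for $y\in Y_i$;
\item[b)] if $i<j$, $y\in Y_i$ and $y'\in Y_j$, then
$$0\le d(x,y)-d(y',y)\le2^{i-j}\rho_j\,;$$
\item[c)] $L\le4\prod_{i=1}^m(1+\#Y_i)^8$.
\end{itemize}
\end{prop}

We shall descend through a chain of intervals of the following kind.

\begin{definition}
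An interval $I=[a,b]$ with $a<b$ is a \emph{$\Theta$-block} if $\ell(I)\ge\Theta|I|$, while $\ell([p,b])\le\Theta\,|[p,b]|$ for all $p$ with $a<p\le b$.
\end{definition}

The first step of a $\Theta$-block $I=[a,b]$ has length at most $2|I|$, and $|[a+1,b]|\le|I|$. Hence
\begin{equation}\label{block}
\ell(I)\le(\Theta+2)|I| .
\end{equation}
The proof of the proposition relies on two lemmata.

\begin{lem}\label{lemma1}
Let $I$ be a $\Theta$-block of size $\rho$. Then there are an integer $h\ge1$, an interval $P\subset I$, and a set $Z$ of $h$ points of $I$, all coming after the points of $P$, such that
$$|P|\le\frac\rho4,\qquad \ell(P)\ge\Big(\frac{\Theta}{4h^2}-2\Big)\rho ,$$
and $Z\cup\{x_p\}$ is $\frac\rho8$-separated for every $p\in P$.
\end{lem}

\begin{proof}
Apply Lemma \ref{cut} with $r=\rho/4$. Since $|I|>r$, we have $q\ge1$. By the definition of a block, $\ell(P_0)\le\Theta|P_0|\le\Theta\rho/4$. So, by (iii),
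$$\sum_{i=1}^q\big(\ell(P_i)+2\rho\big)\ge\frac34\,\Theta\rho .$$
As $\sum_{i\ge1}i^{-2}<3$, there is $h\ge1$ with $\ell(P_h)+2\rho\ge\Theta\rho/(4h^2)$. Take $P=P_h$ and $Z=\{x_{b_0},\dots,x_{b_{h-1}}\}$. The separation follows from (ii).
\end{proof}

\begin{lem}\label{lemma2}
In the notation of Lemma \ref{lemma1}, let $\Theta'=\Theta/(40h^2)$. If $\Theta'\ge4$, then $P$ contains $\Theta'$-blocks, no two of which have a step in common, whose sizes add up to at least $6\rho$.
\end{lem}

\begin{proof}
Start with $b$ equal to the last index of $P$. If some $a\in P$ with $a<b$ satisfies $\ell([a,b])\ge\Theta'|[a,b]|$, choose the largest one. Then $[a,b]$ is a $\Theta'$-block. Replace $b$ by $a$ and repeat as long as possible.

What remains is an initial interval $Q\subset P$ with $\ell(Q)\le\Theta'|Q|$. By \eqref{diam}, $|Q|\le2|P|\le\rho/2$. Since $\ell(P)\ge(10\Theta'-2)\rho$, the blocks have total length at least
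$$\Big(\frac{19}2\Theta'-2\Big)\rho\ge6(\Theta'+2)\rho ,$$
where we used $\Theta'\ge4$. The claim follows from \eqref{block}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
Let $\Theta_1=L$. Let $I_1=[a,N]$, where $a<N$ is the largest index with $\ell([a,N])\ge L\,|[a,N]|$. It exists because $a=0$ satisfies this inequality. Then $I_1$ is a $\Theta_1$-block of size at most $D$.

Suppose that a $\Theta_j$-block $I_j$ has been chosen, and put $\rho_j=|I_j|$. Let $h_j$, $P_j$, $Z_j$ be given by Lemma \ref{lemma1}, and let
$$\Theta_{j+1}=\frac{\Theta_j}{40h_j^2}.$$
If $\Theta_{j+1}<4$, we stop and set $m=j$. This happens after finitely many steps. Otherwise, $I_{j+1}$ will be one of the $\Theta_{j+1}$-blocks in $P_j$ given by Lemma \ref{lemma2}. Whichever is chosen, \eqref{diam} gives $\rho_{j+1}\le2|P_j|\le\rho_j/2$.

To make the choice, define $\nu_1=0$ and, for $j\ge2$ and intervals $J\subset P_{j-1}$,
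$$\nu_j(J)=\sum_{i<j}\frac{4^{\,j-i}}{h_i}\sum_{y\in Z_i}\Delta_y(J).$$
This makes sense, because for $i<j$ the points of $Z_i$ come after $P_i\supset P_{j-1}$. The function $\nu_j$ is non-negative and additive.

\smallskip
\noindent{\bf Claim 1.} {\it The blocks can be chosen so that $\nu_j(I_j)\le\rho_j/2$ for all $j$.}

\smallskip
This is trivial for $j=1$. If it holds for $j$, then
$$\nu_{j+1}(P_j)=4\nu_j(P_j)+\frac4{h_j}\sum_{y\in Z_j}\Delta_y(P_j)\le4\nu_j(I_j)+4|P_j|\le3\rho_j .$$
Summing over the blocks $J$ of Lemma \ref{lemma2}, we obtain
$$\sum_J\nu_{j+1}(J)\le3\rho_j\le\frac12\sum_J|J| .$$
So one of them satisfies $\nu_{j+1}(J)\le|J|/2$, and we take it as $I_{j+1}$.

\smallskip
Now let $Y_i$ be the set of the $y\in Z_i$ such that
\begin{equation}\label{good}
\Delta_y(I_j)\le2^{i-j}\rho_j\qquad\text{for all } j \text{ with } i<j\le m .
\end{equation}

\noindent{\bf Claim 2.} {\it $\#Y_i\ge h_i/2$. In particular, $Y_i$ is not empty.}

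\smallskip
By Claim 1, the average of $\Delta_y(I_j)$ over $y\in Z_i$ is at most $4^{i-j}\rho_j/2$. Hence, for a given $j$, the proportion of the points of $Z_i$ that violate \eqref{good} is at most $2^{i-j}/2$. The sum of these proportions over $j>i$ is less than $1/2$.

\smallskip
Choose $p\in P_m$ and put $x=x_p$. Then $p\in P_i$ for every $i$, so (a) follows from Lemma \ref{lemma1} and \eqref{diam}.

Let $i<j$, $y\in Y_i$ and $y'=x_{p'}\in Y_j$. Then $p<p'$, and $[p,p']$ is contained in $I_j$, whose points come before $y$. Thus
$$d(x,y)-d(y',y)=\Delta_y([p,p'])\in\big[0,\Delta_y(I_j)\big],$$
and (b) follows from \eqref{good}.

Finally, by Claim 2,
$$L=\Theta_{m+1}\prod_{i=1}^m40h_i^2\le4\prod_{i=1}^m160\,(\#Y_i)^2 .$$
Since $(1+t)^8\ge16(4t)^2\ge160t^2$ for $t\ge1$, this proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{first}}
If $D=0$ the curve is constant. Otherwise, rescale the metric so that $k=1$ if $k>0$, and so that $D\le1/2$ if $k=0$. In both cases the curvature is $\ge-1$. Let $x_0,\dots,x_N$ be a self-contracted sequence with $d(x_0,x_N)=D$ and length $LD$.

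\smallskip
\noindent{\it Case $D\le1/2$.} We show that $L\le C_0^n$ for an absolute constant $C_0\ge4$. We may assume $L\ge4$. Take $x$, $Y_i$, $\rho_i$ from Proposition \ref{structure}, and the map $v$ from Proposition \ref{topo} for $Y=\bigcup_iY_i$. By (a), for $y\in Y_i$,
$$\rho_i/8\le|v(y)|\le2\rho_i\le1 .$$
Put
$$T_i=\{0\}\cup\{v(y)/\rho_i:\ y\in Y_i\}.$$
By (a) and Lemma \ref{trig}, the set $T_i$ is $\frac1{16}$-separated and has $1+\#Y_i$ elements. The scalar product of any two of its elements is at most $4$.

If $i<j$, $y\in Y_i$ and $y'\in Y_j$, then (b) allows us to apply Lemma \ref{trig} with $s=d(y,y')$. We obtain
$$\ip{v(y)}{v(y')}\le4\rho_j^2+2\rho_i\,2^{i-j}\rho_j\le6\cdot2^{i-j}\rho_i\rho_j .$$
So Lemma \ref{bessel} applies with $A=6$ and $\varepsilon=1/16$. Together with (c), it gives
$$\log\frac L4\le8\sum_{i=1}^m\log\#T_i\le\frac{8\cdot18\cdot256}{\kappa^2}\,n ,$$
as required.

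\smallskip
\noindent{\it Case $D>1/2$.} Here $k=1$. Apply Lemma \ref{cut} to $[0,N]$ with $r=1/2$. The points $x_{b_0},\dots,x_{b_q}$ are $\frac14$-separated and lie within distance $D$ of $x_N$. By Proposition \ref{topo}, a ball of radius $D$ in $\bH^n$ also contains $q+1$ points that are $\frac14$-separated. Comparing volumes, and using $t\le\sinh t\le e^t$,
$$q+1\le\frac{\int_0^{D+1/8}\sinh^{n-1}t\,dt}{\int_0^{1/8}\sinh^{n-1}t\,dt}\le\frac n{n-1}\,8^ne^{(n-1)(D+1/8)}\le20^ne^{(n-1)D}.$$
By the previous case, $\ell(P_i)\le C_0^n/2\le C_0^nD$ for every $i$. Hence Lemma \ref{cut} (iii) gives $L\le20^n(C_0^n+2)\,e^{(n-1)D}$. \qed

\subsection{Steepest descent curves}
We call a function $f$ on a manifold \emph{quasi-convex} if any two points $x,y$ are joined by a minimizing geodesic along which $f\le\max\{f(x),f(y)\}$.

\begin{cor}
Let $X$ be a complete $n$-manifold of sectional curvature $\ge-k^2$, and let $f$ be a quasi-convex $C^1$ function on $X$. Every solution $\g:[0,T)\to X$ of $\dot\g=-\grad f$ is a $\cG$-curve on compact intervals. If $f$ has a minimum point at distance $r$ from $\g_0$, then $\ell(\g)\le C^ne^{(n-1)kr}r$.
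\end{cor}

\begin{proof}
Fix $t<T$ and a point $y$ with $f(y)\le f(\g_t)$. For $s<t$ we have $f(y)\le f(\g_s)$. So there is a minimizing geodesic from $\g_s$ to $y$, parameterized on $[0,1]$, whose initial velocity $u$ satisfies $\ip{\dot\g_s}{u}=-df(u)\ge0$. By the first variation formula, the upper right derivative of $d(\g_s,y)^2$ is at most $-2\ip{\dot\g_s}{u}\le0$. Thus $d(\g_s,y)$ is non-increasing on $[0,t]$.

It follows that $\g|_{[0,t]}$ is self-contracted, and remains so when it is followed by a jump to a minimum point. Now apply Theorem \ref{first} and let $t\to T$.
\end{proof}

\section{Long $\cG$-curves on manifolds of constant curvature}

In this section $\bH^n$ is the upper sheet of the hyperboloid $\ip xx=-1$, for the Lorentzian product of $\bR^{n+1}$ with standard basis $e_0,\dots,e_n$. Thus $\cosh d(x,y)=-\ip xy$.

\subsection{Simply connected spaces}
Our first examples are screw curves in the sense of von Neumann and Schoenberg \cite{NS}, with rapidly increasing frequencies.

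\begin{lem}\label{helix}
For $n\ge2$ there is a smooth curve $\omega:[0,1]\to S^{n-1}$, of length at least $\frac14\,3^{n/4}$, such that $|\omega_s-\omega_t|$ is an increasing function of $|s-t|$.
\end{lem}

\begin{proof}
Let $m=\lfloor n/2\rfloor-1$. Put $w_0=\lambda_0=1$ and $w_j=2\cdot3^{j-1}$ for $j\ge1$, so that $w_0+\dots+w_j=3^j$. For frequencies $\lambda_j$ to be chosen, consider
$$\eta_t=\Big(\frac{\sqrt{w_j}}{\lambda_j}\,e^{\sqrt{-1}\,\lambda_jt}\Big)_{j=0}^m\in\mathbb C^{m+1}\subset\bR^n,\qquad \varphi_j(t)=\sum_{i=0}^j\frac{w_i}{\lambda_i}\sin\lambda_it .$$
The distance $|\eta_s-\eta_t|$ depends only on $|s-t|$, and $\frac d{dt}|\eta_t-\eta_0|^2=2\varphi_m(t)$.

We choose the $\lambda_j$ inductively so that $\varphi_j>0$ on $(0,1]$. This holds for $j=0$. Assume it for $j-1$. Since $\varphi_{j-1}'(0)=3^{j-1}$, for $\lambda_j$ large and $\pi/\lambda_j\le t\le1$ we have
$$\varphi_{j-1}(t)\ge\frac34\cdot3^{j-1}\frac\pi{\lambda_j}>\frac{w_j}{\lambda_j}.$$
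For $0<t\le\pi/\lambda_j$ the new term is non-negative. So $\varphi_j>0$ on $(0,1]$.

Taking the $\lambda_j$ large, we may also assume that the constant $|\eta_t|$ is at most $\sqrt2$. As $|\dot\eta_t|=3^{m/2}$ and $m\ge(n-3)/2$, the curve $\omega=\eta/|\eta|$ has length at least $3^{m/2}/\sqrt2\ge\frac14\,3^{n/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
Follow the curve $t\mapsto\exp_o(D\omega_t)$, and then the radius from its endpoint to $o$. For unit vectors $u,u'$ and fixed $r\ge0$, the distance between $\exp_o(Du)$ and $\exp_o(ru')$ is a non-decreasing function of $|u-u'|$. So we get a piecewise smooth $\cG$-curve, with endpoints at distance $D$ and length at least $\frac14\,3^{n/4}\sinh D$.

For the upper bound, let $\g:[a,b]\to\bH^n$ be self-contracted, with $\g_b=e_0$. The coordinate $x^0=\cosh d(x,e_0)$ is non-increasing along $\g$. The \emph{Euclidean} distance in $\bR^{n+1}$ between $x,y\in\bH^n$ is given by
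$$|x-y|^2=2\big(\cosh d(x,y)-1\big)+2(x^0-y^0)^2\ \ge\ d(x,y)^2 .$$
For $x=\g_s$ and $y=\g_t$, both summands are non-increasing in $s\in[a,t]$. Hence $\g$ is self-contracted in the Euclidean space $\bR^{n+1}$, and its Euclidean length is at least $\ell(\g)$. Since $|\g_a-\g_b|\le\sqrt2\sinh D$, the bound follows from Theorem \ref{first}.
\end{proof}

\subsection{Self-contracted geodesics on Schottky manifolds}
To obtain the product $nD$ in the exponent, we add to $\bH^n$ many short cuts between points of one line. A related idea was used by Parlier and Petit \cite{PP}, who glued hyperbolic surfaces containing many equidistant points.

\begin{prop}\label{schottky}
Let $n\ge3$ and $R>0$, and let $L\ge1$ be an integer with
$$6L^4\le\Big(\frac{\cosh(R/2)}5\Big)^{n-2}.$$
Then some complete $n$-manifold of curvature $-1$ contains a geodesic arc of length $L$ which is a $\cG$-curve and has diameter at most $R+3$.
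\end{prop}

\begin{proof}
Let $\sigma(s)=\cosh s\,e_0+\sinh s\,e_1$, and let $U=S^{n-2}$ be the unit sphere of the span of $e_2,\dots,e_n$. Put $\delta=1/L$ and $s_i=i\delta$ for $0\le i\le L^2$. For $i\le j$, define $R_{ij}>0$ by
$$\cosh R_{ij}=e^{\delta(s_j-s_i)}\cosh R .$$
Since $\delta(s_j-s_i)\le1$ and $e<\cosh2$, we have $R\le R_{ij}\le R+2$.

Let $\varepsilon=5/\cosh(R/2)$. By volume comparison, the unit ball of $\bR^{n-2}$ contains an $\varepsilon$-separated set of at least $\varepsilon^{-(n-2)}$ points. Lifting it to a hemisphere gives such a set in $U$. As $(L^2+1)(L^2+2)\le6L^4$, we can choose vectors $u_{ij},u'_{ij}\in U$, for $i\le j$, all at mutual distances at least $\varepsilon$.

For $u\in U$ and $r>0$, let $H(s,u,r)$ be the half-space $\ip x\xi\ge0$, where $\xi=\sinh r\,\sigma(s)+\cosh r\,u$. It lies at distance $r$ from the line $\sigma$. Put
$$H_{ij}=H(s_i,u_{ij},R_{ij}/2),\qquad H'_{ij}=H(s_j,u'_{ij},R_{ij}/2).$$
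For any two of these half-spaces, with parameters $(s,u,r)$ and $(\tilde s,\tilde u,\tilde r)$, the unit normals satisfy
$$-\ip{\xi}{\tilde\xi}\ge\tfrac12\cosh r\cosh\tilde r\,|u-\tilde u|^2-\cosh(r-\tilde r)\ge\tfrac{25}2-\cosh1>\cosh3 .$$
Since neither of them meets $\sigma$, they are disjoint and at distance greater than $3$.

Choose $w_{ij}\in U$ orthogonal to $u_{ij}$. Let $g_{ij}$ be an isometry of $\bH^n$ such that
\begin{align*}
g_{ij}\,\sigma(s_j)&=\cosh R_{ij}\,\sigma(s_i)+\sinh R_{ij}\,u_{ij},\qquad g_{ij}\,\dot\sigma(s_j)=w_{ij},\\
g_{ij}\,u'_{ij}&=-\sinh R_{ij}\,\sigma(s_i)-\cosh R_{ij}\,u_{ij}.
\end{align*}
It exists because both triples of vectors are orthonormal. It sends the normal of $H'_{ij}$ to the opposite of the normal of $H_{ij}$. So it maps $H'_{ij}$ onto the closure of the complement of $H_{ij}$.

By the classical Schottky construction, the $g_{ij}$ freely generate a discrete group $\Gamma$ acting freely on $\bH^n$. The closure $\Omega$ of the complement of all the half-spaces is a fundamental domain. Let $\g$ be the projection of $\sigma|_{[0,L]}$ to $\bH^n/\Gamma$, so that
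$$d(\g_s,\g_t)=\min_{g\in\Gamma}d\big(\sigma(s),g\sigma(t)\big).$$

\noindent{\bf Claim 1.} {\it For $s,t\in[0,L]$, we have $d(\g_s,\g_t)\le R+3$ and
\begin{equation}\label{minformula}
\cosh d(\g_s,\g_t)=\min\Big\{\cosh(t-s),\ \min_{0\le i,j\le L^2}F_{ij}(s,t)\Big\},
\end{equation}
where $F_{ij}(s,t)=e^{\delta|s_j-s_i|}\cosh R\,\cosh(s-s_i)\cosh(t-s_j)$.}

\smallskip
For $i\le j$, the definition of $g_{ij}$ gives $-\ip{\sigma(s)}{g_{ij}\sigma(t)}=F_{ij}(s,t)$. In the same way, $g_{ij}^{-1}$ gives $F_{ji}(s,t)$. In particular $d(\g_{s_i},\g_{s_j})\le R+2$, and so $d(\g_s,\g_t)\le R+2+\delta\le R+3$.

Now let $g$ be a reduced word of length at least two. The segment from $\sigma(s)$ to $g\sigma(t)$ runs for a length at least $R/2$ in $\Omega$, and for a length at least $R/2$ in $g\Omega$. In between, it crosses another translate of $\Omega$ from one face to a different one. Its length therefore exceeds $R+3$, and $g$ does not realize the minimum.

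\smallskip
\noindent{\bf Claim 2.} {\it If $s<t$ and the minimum in \eqref{minformula} equals $F_{ij}(s,t)$, then $s<s_i$.}

\smallskip
Suppose that $s\ge s_i$. If $i\ge j$, then $s_j\le s<t$ and $F_{ij}(s,t)>\cosh(t-s)$. If $i<j$, then
$$\frac{F_{i+1,j}(s,t)}{F_{ij}(s,t)}=e^{-\delta^2}\,\frac{\cosh(s-s_i-\delta)}{\cosh(s-s_i)}\le e^{-\delta^2}\cosh\delta<1 .$$
In both cases minimality is contradicted.

\smallskip
By Claim 2, for $s<t$ every function realizing the minimum in \eqref{minformula} has negative derivative in $s$. Hence $d(\g_s,\g_t)$ is decreasing in $s\in[0,t]$, and $\g$ is a $\cG$-curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
If $k=0$, the first construction in the proof of Theorem \ref{third}, carried out in $\bR^n$, gives length at least $\frac14\,3^{n/4}D$. If $k>0$, we may assume $k=1$. The same construction in $\bH^n$ gives length at least
$$\tfrac14\,3^{n/4}\sinh D\ge\tfrac18\,3^{n/4}e^{D/2}D .$$
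This is enough when $n=2$ or $D\le100$.

If $n\ge3$ and $D>100$, put $R=D-3$. Then $\frac15\cosh(R/2)\ge e^{2D/5}$, so Proposition \ref{schottky} applies with $L=\lfloor\frac12e^{(n-2)D/10}\rfloor$. Finally,
$$L\ge\tfrac14\,e^{nD/30}\ge\tfrac1{80}\,e^{nD/60}D\ge\tfrac1{80}\,e^{n(1+D)/120}D .\qedhere$$
\end{proof}

\section{Self-contracted curves in normed spaces}

\subsection{Subspaces of $L_p$}
Let $E$ be an $n$-dimensional subspace of $L_p$, with $1<p<\infty$. For $z\ne0$, let $\phi_z$ be the functional of norm one with $\phi_z(z)=\|z\|$. The space $L_p$ is uniformly convex, and its modulus of smoothness has power type $1+\alpha$, where $\alpha=\min\{p,2\}-1$ (\cite[\S1.e]{LiT}). Hence there are $\eta,S>0$, depending only on $p$, such that
\begin{gather}
\phi_z(z-z')\ge\eta\|z\|\qquad\text{if }\|z'\|\le\|z\|\le16\|z-z'\|,\label{uc}\\
0\le\|z-z'\|-\|z\|+\phi_z(z')\le S\|z'\|^{1+\alpha}\|z\|^{-\alpha}\qquad\text{for all } z'.\label{us}
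\end{gather}

\begin{proof}[Proof of the first part of Theorem \ref{fourth}]
Apply Proposition \ref{structure} to a self-contracted sequence in $E$ of length $LD$, with $L\ge4$. Translate so that $x=0$. Let $y\in Y_i$ and $y'\in Y_j$. If $i<j$, then (a), (b) and \eqref{us} give
$$0\le\phi_y(y')\le A\,2^{\alpha(i-j)}\rho_j,\qquad\text{where } A=2+32S .$$
If $i\ge j$, we simply have $|\phi_y(y')|\le2\rho_j$. So, with $\beta=2^{\alpha/2}$, in all cases
\begin{equation}\label{decay}
\big|\beta^{-i}\phi_y\big(\beta^jy'/\rho_j\big)\big|\le A\beta^{-|i-j|}.
\end{equation}

Consider the seminorm $\|z\|_*=\max_i\max_{y\in Y_i}\beta^{-i}|\phi_y(z)|$ on $E$. Fix an integer $q\ge1$, depending only on $p$, such that $4A\beta^{-q}/(1-\beta^{-q})\le\eta/16$. Let $\Lambda\subset\{1,\dots,m\}$ be a residue class modulo $q$, and form all the sums
$$\sum_{j\in\Lambda}\beta^jz_j/\rho_j,\qquad z_j\in Y_j\cup\{0\}.$$
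By \eqref{decay}, each has seminorm at most $A'=2A/(1-\beta^{-1})$.

Suppose that two choices $(z_j)$ and $(z'_j)$ differ at the index $i$, say with $\|z_i\|\ge\|z_i'\|$. Apply $\beta^{-i}\phi_{z_i}$ to the difference of the two sums. By (a) and \eqref{uc}, the term of index $i$ contributes at least $\eta/8$. By \eqref{decay}, all the others together contribute at most $\eta/16$ in absolute value. So the sums are $\frac\eta{16}$-separated for $\|\cdot\|_*$.

Comparing volumes in the quotient of $E$ by the kernel of this seminorm, we get
$$\prod_{j\in\Lambda}(1+\#Y_j)\le(1+32A'/\eta)^n .$$
Multiplying over the $q$ classes and using (c), we obtain $L\le4(1+32A'/\eta)^{8qn}$.
\end{proof}

\subsection{The maximum norm}

\begin{proof}[Proof of the second part of Theorem \ref{fourth}]
Suppose that the cube $[0,1]^{n-1}\subset\ell_\infty^{n-1}$ contains a self-contracted sequence of length $\lambda$. For $1\le j\le n$, let $B_j\subset\ell_\infty^n$ be the $(n-1)$-dimensional cube of side $1/j$ defined by
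$$y^j=2,\qquad y^i+1\in\Big[\frac{i-1}j,\frac ij\Big]\ \text{ for } i<j,\qquad y^i\in\Big[0,\frac1j\Big]\ \text{ for } i>j .$$
Place in each $B_j$ a homothetic copy of the sequence, of length $\lambda/j$. Run through these copies in the order $j=1,\dots,n$.

Let $z\in B_i$ and $y\in B_j$, with $i<j$. Their $i$-th coordinates differ by $2-y^i>2$, and all the others differ by at most $2$. So $\|z-y\|_\infty=2-y^i$. This value does not depend on $z\in B_i$ and exceeds the diameter of $B_j$. It is also non-increasing in $i$, because $y^1\le\dots\le y^{j-1}$. The new sequence is therefore self-contracted.

It lies in $[-1,2]^n$ and has length at least $\lambda H_n$, where $H_n=1+\frac12+\dots+\frac1n$. Starting from the sequence $0,1$ in dimension one, and rescaling by $1/3$ at each step, we find in $[0,1]^n$ a self-contracted sequence of length at least $\prod_{j=2}^n(H_j/3)$. Since $H_j\ge1$ for all $j$, and $H_j\ge\frac12\log n$ for $j\ge\sqrt n$, this product is at least $(c\log n)^n$. The corresponding piecewise constant curve has $0<D\le1$, and the proof is complete.
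\end{proof}

\begin{thebibliography}{99}

\bibitem{BBI} D. Burago, Yu. Burago and S. Ivanov, \emph{A Course in Metric Geometry}, Amer. Math. Soc., Providence, 2001.

\bibitem{DDDL} A. Daniilidis, G. David, E. Durand-Cartagena and A. Lemenant, \emph{Rectifiability of self-contracted curves in the Euclidean space and applications}, J. Geom. Anal. {\bf 25} (2015), 1211--1239.

\bibitem{DDDR} A. Daniilidis, R. Deville, E. Durand-Cartagena and L. Rifford, \emph{Self-contracted curves in Riemannian manifolds}, J. Math. Anal. Appl. {\bf 457} (2018), 1333--1352.

\bibitem{DLS} A. Daniilidis, O. Ley and S. Sabourau, \emph{Asymptotic behaviour of self-contracted planar curves and gradient orbits of convex functions}, J. Math. Pures Appl. {\bf 94} (2010), 183--199.

\bibitem{GS} C. Giannotti and A. Spiro, \emph{Steepest descent curves of convex functions on surfaces of constant curvature}, arXiv:1003.5386.

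\bibitem{Gr} M. Gromov, \emph{Curvature, diameter and Betti numbers}, Comment. Math. Helv. {\bf 56} (1981), 179--195.

\bibitem{GBR} C. Gupta, S. Balakrishnan and A. Ramdas, \emph{Path length bounds for gradient descent and flow}, J. Mach. Learn. Res. {\bf 22} (2021), no. 68, 1--63.

\bibitem{HPS} A. Hall, A. Prymak and C. Sujsuntinukul, \emph{Exponential bounds for the spherical Blaschke--Lebesgue problem}, arXiv:2606.30960.

\bibitem{LOZ} N. Lebedeva, S. Ohta and V. Zolotov, \emph{Self-contracted curves in spaces with weak lower curvature bound}, arXiv:1902.01594.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, Berlin, 1991.

\bibitem{LiT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, Berlin, 1979.

\bibitem{LMV} M. Longinetti, P. Manselli and A. Venturi, \emph{On steepest descent curves for quasi convex families in $\bR^n$}, Math. Nachr. {\bf 288} (2015), 420--442.

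\bibitem{MP} P. Manselli and C. Pucci, \emph{Maximum length of steepest descent curves for quasi-convex functions}, Geom. Dedicata {\bf 38} (1991), 211--227.

\bibitem{NS} J. von Neumann and I. J. Schoenberg, \emph{Fourier integrals and metric geometry}, Trans. Amer. Math. Soc. {\bf 50} (1941), 226--251.

\bibitem{Oh} S. Ohta, \emph{Self-contracted curves in $\mathrm{CAT}(0)$-spaces and their rectifiability}, arXiv:1711.09284.

\bibitem{PP} H. Parlier and C. Petit, \emph{Chromatic numbers of hyperbolic surfaces}, arXiv:1411.3565.

\bibitem{ST} E. Stepanov and Y. Teplitskaya, \emph{Self-contracted curves have finite length}, J. London Math. Soc. {\bf 96} (2017), 455--481.

\bibitem{Zo} V. Zolotov, \emph{Sets with small angles in self-contracted curves}, arXiv:1804.00234.

\end{thebibliography}

\end{document}
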